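\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Brock inequality in high-dimensional spheres]{Brock inequality for convex domains in high-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all sufficiently large $n$, geodesic balls uniquely maximize the first non-zero Steklov eigenvalue among convex domains of given volume in $\Sn$. The result covers every volume up to that of a hemisphere, and comes with a remainder term whose constant depends neither on the volume nor on the dimension. The same conclusion holds for the first non-zero Wentzell eigenvalue.
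\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

A basic question in spectral geometry is to find the domain of given size that makes a given eigenvalue extremal. We study this question for the Steklov problem on the unit sphere, and refer to \cite{CGGS24} for a survey of the subject.

Let $\Omega$ be a bounded Lipschitz domain in a Riemannian manifold, with outward unit normal $\nu$. Its Steklov eigenvalues are the numbers $\sigma$ for which
\[
\Delta u=0\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=\sigma u\quad\text{on }\partial\Omega
\]
has a non-trivial solution. The first non-zero one is
\begin{equation}\label{def-steklov}
\sigma_1(\Omega)=\min\left\{\frac{\int_\Omega|\nabla u|^2dv}{\int_{\partial\Omega}u^2d\mu}:\ u\in H^1(\Omega),\ u|_{\partial\Omega}\neq0,\ \int_{\partial\Omega}u\,d\mu=0\right\}.
\end{equation}

Weinstock \cite{Wei54} showed that the disk maximizes $\sigma_1$ among simply connected planar domains of given perimeter. Bucur, Ferone, Nitsch and Trombetti \cite{BFNT21} proved the corresponding statement for convex domains in $\R^n$. When the volume is prescribed, no assumption on the shape is needed.

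\begin{thm}[Brock \cite{Bro01}]\label{thm-brock}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $\Omega^*$ a ball with $|\Omega^*|=|\Omega|$. Then $\sigma_1(\Omega)\le\sigma_1(\Omega^*)$.
\end{thm}

A stable version is due to Brasco, De Philippis and Ruffini \cite{BDR12}. Binoy and Santhanam \cite{BS14} and Castillon and Ruffini \cite{CR19} extended Theorem \ref{thm-brock} to hyperbolic space and to the other non-compact symmetric spaces of rank one.

On the sphere much less is known. The Neumann analogue of Theorem \ref{thm-brock} holds for domains in a hemisphere, by Ashbaugh and Benguria \cite{AB95}, and for all domains of at most half the total volume, by recent work of Yan and Li \cite{YL26}. For the Steklov problem, Escobar \cite{Esc99} treated simply connected domains in dimension two. But Castillon and Ruffini \cite{CR19} found an equatorial band whose first eigenvalue exceeds that of the ball of the same volume, so some restriction on the domain is necessary. This leads to the following question, which is the volume counterpart of the question on the perimeter in \cite[Open Question 4.27]{CGGS24}.

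\begin{ques}\label{ques}
Let $\Omega\subset\Sn$ be a convex domain and $\Omega^*$ a geodesic ball with $|\Omega^*|=|\Omega|$. Is it true that $\sigma_1(\Omega)\le\sigma_1(\Omega^*)$?
\end{ques}

Here a \emph{convex domain} is the intersection of $\Sn$ with a non-empty open convex cone in $\R^{n+1}$ other than $\R^{n+1}$. Hemispheres and lunes are allowed, and no smoothness is assumed. We know of no answer in the literature for any $n\ge3$. In this paper we answer Question \ref{ques} in all sufficiently high dimensions, in a quantitative form.

\begin{thm}\label{main-thm}
There is an integer $n_0$ with the following property. Let $n\ge n_0$, let $\Omega\subset\Sn$ be a convex domain, and let $\Omega^*$ be a geodesic ball with $|\Omega^*|=|\Omega|$. Then
\begin{equation}\label{main-eq}
\sigma_1(\Omega)\le\sigma_1(\Omega^*)\left(1-\frac1{500}\cdot\frac{|\partial\Omega|-|\partial\Omega^*|}{|\partial\Omega|}\right).
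\end{equation}
In particular $\sigma_1(\Omega)\le\sigma_1(\Omega^*)$, and equality holds if and only if $\Omega$ is a geodesic ball.
\end{thm}

\begin{rmk}
The threshold $n_0$ is an absolute constant, so it does not depend on the volume. It could be computed from the proof, but the value obtained in this way would be very large. We do not settle Question \ref{ques} for $3\le n<n_0$.
\end{rmk}

The usual proofs of Theorem \ref{thm-brock} and of its hyperbolic version combine radial trial functions with Weinberger's mass transplantation \cite{Wei56}. The monotonicity which they need is lost on the sphere. We use instead the coordinate functions of $\R^{n+1}$ on $\partial\Omega$, and extend them to $\Omega$ along the inner parallel sets. Parallel coordinates go back to Payne and Weinberger \cite{PW61}. They were applied to the Robin problem with prescribed perimeter in \cite{BFNT19} and, on the sphere, in \cite{ACCNT24}. Our extension is governed at each depth by the volume of the parallel set, and its energy is estimated with the spherical Alexandrov--Fenchel inequalities of Luo, Wei and Zhou \cite{LWZ26}.

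This estimate leaves an error term which measures the asymmetry of $\Omega$. Near the hemisphere we bound it by a quantitative isoperimetric inequality that is uniform in the dimension (Proposition \ref{prop-large}); compare \cite{BBJ17} for Gauss space and \cite{BDF17} for spheres of fixed dimension. We prove that inequality by applying a Poincar\'e inequality along the mean curvature flow. Fathi, Indrei and Ledoux \cite{FIL16} used a similar mechanism, with the Ornstein--Uhlenbeck flow, for the logarithmic Sobolev inequality.

The same trial functions apply to the Wentzell problem. For $\beta\ge0$, let $\lambda_{1,\beta}(\Omega)$ be defined by \eqref{def-steklov} with $\beta\int_{\partial\Omega}|\nabla^{\partial\Omega}u|^2d\mu$ added to the numerator. Dambrine, Kateb and Lamboley \cite{DKL16} raised the problem of maximizing it at given volume, and it was solved for convex domains of $\R^n$ in \cite{BFNT21}.

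\begin{cor}\label{main-cor}
Let $n$, $\Omega$ and $\Omega^*$ be as in Theorem \ref{main-thm}. Then $\lambda_{1,\beta}(\Omega)\le\lambda_{1,\beta}(\Omega^*)$ for every $\beta\ge0$, and equality holds if and only if $\Omega$ is a geodesic ball.
\end{cor}

Section \ref{sec-2} collects the facts on balls and convex domains that we need. Section \ref{sec-3} studies the eigenvalue of a ball as a function of its radius. In Section \ref{sec-4} we construct the trial functions and prove Theorem \ref{main-thm} and Corollary \ref{main-cor}.

\section{Preliminaries}\label{sec-2}

Throughout, $m=n-1$ and $x\in\Sn\subset\R^{n+1}$ is the position vector. The measures $dv$ and $d\mu$ are both divided by the area of the unit sphere $\mathbb S^{m}$, which does not affect \eqref{def-steklov}.

\subsection{Geodesic balls}

A geodesic ball $B_r$ has boundary area, volume and mean curvature
\[
S(r)=\sin^m r,\qquad V(r)=\int_0^rS,\qquad h(r)=m\cot r=\frac{S'(r)}{S(r)}.
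\]
Let $g=V/S$. Since $(S\tan r)'>mS$, we have $gh<1$ on $(0,\pi/2]$, and hence $g'=1-gh>0$ there. In polar coordinates $(r,\theta)$ the functions $g(r)\theta_i$ are harmonic. Separation of variables gives (cf.\ \cite{BS14})
\begin{equation}\label{eq-ball}
\sigma_1(B_r)=\frac{g'(r)}{g(r)}=\frac1{g(r)}-h(r),\qquad \lambda_{1,\beta}(B_r)=\sigma_1(B_r)+\frac{\beta m}{\sin^2r}.
\end{equation}
By the isoperimetric inequality \cite{Sch43}, a domain of volume $V(r)$ has boundary area at least $S(r)$, with equality only for balls.

\subsection{Convex domains and their centers of mass}

A convex domain $\Omega$ has Lipschitz boundary and lies in an open hemisphere. Suppose that $\Omega\subset U$, where $U$ is an open subset of a hemisphere with rectifiable boundary. Every great circle meeting $\Omega$ meets $\partial U$ at least twice, so Crofton's formula gives
\begin{equation}\label{eq-crofton}
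|\partial\Omega|\le|\partial U|.
\end{equation}
In particular $|\partial\Omega|\le1$. We attach to $\Omega$ two radii $0<\rho\le R\le\pi/2$ and a deficit $E\ge0$ by
\[
|\Omega|=V(\rho),\qquad P:=|\partial\Omega|=S(R),\qquad E:=P-S(\rho),
\]
and two vectors
\[
Y=\int_\Omega x\,dv\neq0,\qquad Z=\int_{\partial\Omega}x\,d\mu .
\]

Using a gnomonic projection, we can exhaust $\Omega$ by an increasing sequence of smooth strictly convex domains, that is, domains with positive principal curvatures. Their boundary areas converge to $P$ by \eqref{eq-crofton} and lower semicontinuity. Hence their boundary measures converge weakly, and all the quantities above converge. We refer to this as \emph{approximation}.

Let $W$ be the Weingarten map and $H=\operatorname{tr}W$. From $\Delta x=-nx$ and $\Delta_{\partial\Omega}x=-mx-H\nu$ we get
\begin{equation}\label{eq-minkowski}
nY=-\int_{\partial\Omega}\nu\,d\mu,\qquad mZ=-\int_{\partial\Omega}H\nu\,d\mu,
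\end{equation}
the second identity for smooth $\Omega$.

We call $p\in\Sn$ a \emph{pole} of $\Omega$ if $\la x,p\ra\ge0$ on $\Omega$. By convexity, $\la\nu,z\ra\le0$ on $\partial\Omega$ for all $z\in\Omega$. So \eqref{eq-minkowski} and approximation show that $Y/|Y|$ is a pole, and that $Z/|Z|$ is a pole if $Z\ne0$. Both points lie in $\overline\Omega$.

\subsection{Mass transplantation and asymmetry}

Let $p$ be a pole, $r$ the distance from $p$, and $B_\rho$ the ball centered at $p$. Since $|\Omega\setminus B_\rho|=|B_\rho\setminus\Omega|$, every increasing function $f$ on $[0,\pi/2]$ satisfies
\begin{equation}\label{eq-mass}
\int_\Omega f(r)\,dv-\int_{B_\rho}f(r)\,dv=\int_{\Omega\triangle B_\rho}|f(r)-f(\rho)|\,dv\ge0 .
\end{equation}
This is the mass transplantation of \cite{Wei56}. Taking $f=-\cos$, we define the asymmetry
\begin{equation}\label{eq-asym}
\cA_p:=\frac{\sin^n\rho}{n}-\la Y,p\ra=\int_{\Omega\triangle B_\rho}|\cos r-\cos\rho|\,dv .
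\end{equation}

\subsection{Curvature integrals and mean curvature flow}

We use the cases $(k,\ell)=(1,0)$ and $(2,0)$ of \cite[Theorem 1.1]{LWZ26}. For the second of them see also \cite{MS16}.

\begin{thm}[\cite{LWZ26}]\label{thm-AF}
Let $n\ge4$ and let $\Omega\subset\Sn$ be smooth and strictly convex. Then
\begin{align}
\int_{\partial\Omega}H\,d\mu&\ge h(R)P+m\big(V(R)-V(\rho)\big),\label{eq-AF1}\\
\int_{\partial\Omega}\big(H^2-|W|^2\big)\,d\mu&\ge\frac{m-1}{m}\,h(R)^2P.\label{eq-AF2}
\end{align}
\end{thm}

\begin{thm}[\cite{Hui86}]\label{thm-MCF}
Let $n\ge3$. Under the mean curvature flow $\partial_tx=-H\nu$, the boundary of a smooth strictly convex domain in $\Sn$ stays smooth and strictly convex, and shrinks to a point in finite time.
\end{thm}

Along this flow,
\begin{equation}\label{eq-evol}
\frac{d}{dt}|\Omega|=-\int_{\partial\Omega}H\,d\mu,\qquad \frac{dP}{dt}=-\int_{\partial\Omega}H^2d\mu,\qquad \frac{dY}{dt}=-\int_{\partial\Omega}Hx\,d\mu .
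\end{equation}

\section{The normalized eigenvalue $\tau(r)$}\label{sec-3}

For $0<r\le\pi/2$ define
\[
\tau(r)=\sigma_1(B_r)\sin r,\qquad k=\frac{\tau-\cos r}{\sin r},\qquad \omega=\frac{1-\tau\cos r}{\sin r}.
\]
The function $\tau$ is positive, and extends to a smooth even function with $\tau(0)=1$. Differentiating \eqref{eq-ball} gives
\begin{equation}\label{eq-riccati}
\tau'\sin r=m-\tau^2-(m-1)\tau\cos r .
\end{equation}
The definitions and \eqref{eq-riccati} imply
\begin{equation}\label{eq-ident}
\omega=\sin r-k\cos r,\qquad k^2-\omega^2=\tau^2-1,\qquad m\omega=\tau'+\tau k .
\end{equation}

\subsection{Pointwise estimates}

\begin{prop}\label{prop-tau}
Let $m\ge14$. On $(0,\pi/2]$ the functions $\tau'$, $k$ and $\omega$ are positive, $\tau\le\sqrt m$, and
\begin{equation}\label{eq-tau}
\frac{\tau'}{\tau}\ge\frac{(m-3)\sin r}{\sqrt{m^2\cos^2r+8m}},\qquad \tau'\le\tau k\le4\tau' .
\end{equation}
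In particular, $m\omega\le2\tau k$ and $m\omega\le5\tau'$.
\end{prop}

\begin{proof}
Write $s=\sin r$ and $c=\cos r$. We use the following comparison principle. Let $D_0$ be continuous and positive on $[0,\pi/2]$, and let $w$ be a bounded $C^1$ function on $(0,\pi/2]$ with $sw'+D_0w\ge0$. Then $w\ge0$, and $w>0$ if the inequality is strict. Indeed, $w\exp\big(-\int_r^{\pi/2}D_0/\sin\big)$ is non-decreasing and tends to $0$ as $r\to0$.

The functions $\zeta=\tau'/(\tau s)$ and $K=k/s$ are bounded, and
\begin{equation}\label{eq-zK}
s^2\zeta=\frac m\tau-\tau-(m-1)c,\qquad s^2K=\tau-c .
\end{equation}
Put $D=m/\tau+\tau+2c$. Differentiating \eqref{eq-zK} and using \eqref{eq-ident}, we find
\[
s\zeta'+D\zeta=m-1,\qquad sK'+\big(\tau+(m+2)c\big)K=m+1 .
\]
Thus $\zeta>0$ and $K>0$. Then $\omega>0$ by \eqref{eq-ident}, and $\tau\le\sqrt m$ by \eqref{eq-zK}. Moreover
\[
s(K-\zeta)'+D(K-\zeta)=2+\frac{mK\omega s}{\tau}>0,
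\]
so $\zeta\le K$, which means $\tau'\le\tau k$.

Let $Q=\sqrt{m^2c^2+8m}$. By \eqref{eq-zK}, the inequality $\zeta\le K$ implies $m/\tau\le2\tau+mc$, that is, $\tau\ge(Q-mc)/4$. Since $m/\tau+\tau$ decreases in $\tau\in(0,\sqrt m]$,
\[
D\le\frac{Q+mc}2+\frac{Q-mc}4+2c=Q-\frac{2m}{Q+mc}+2c\le Q-\frac mQ+2c .
\]
Also $s(1/Q)'=m^2cs^2/Q^3\le m/Q^2$. Therefore
\[
s\Big(\frac1Q\Big)'+\frac DQ\le1+\frac{2c}Q\le1+\frac2m\le\frac{m-1}{m-3},
\]
and comparison gives $\zeta\ge(m-3)/Q$. This is the first inequality in \eqref{eq-tau}.

Finally, $0<\omega\le1$ and \eqref{eq-ident} give $cK\le1$ and $k^2\le\tau^2\le m$. Hence $K^2=c^2K^2+k^2\le m+1$, and
\[
K^2Q^2\le m^2+8m(m+1)\le(3m+2)^2\le16(m-3)^2 .
\]
So $K\le4\zeta$. The bounds on $\omega$ follow from \eqref{eq-ident}.
\end{proof}

\subsection{Comparison of the two radii}

The next lemma compares the right-hand side of \eqref{eq-AF1} with the mean curvature of the ball of the same volume.

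\begin{lem}\label{lem-radii}
Let $m\ge1000$, $0<\rho\le R\le\pi/2$ and $\varepsilon=S(R)/S(\rho)-1$. Then
\[
h(\rho)-h(R)-m\,\frac{V(R)-V(\rho)}{S(R)}\le\varepsilon\left(\cot\rho+\frac{19}{20}\,\frac{\tau'(\rho)}{\tau(\rho)}\right).
\]
\end{lem}

\begin{proof}
Assume $\rho<R$ and put $\ell=\log(1+\varepsilon)=\int_\rho^Rh$. The left-hand side equals
\[
m\int_\rho^R\cot^2r\,dr+J,\qquad J:=m\int_\rho^R\Big(1-\frac{S(r)}{S(R)}\Big)dr .
\]
The first term is at most $\ell\cot\rho\le\varepsilon\cot\rho$.

In $J$ we substitute $\lambda=\log(S(R)/S(r))\in[0,\ell]$. The function $\cos^2r=1-e^{-2\lambda/m}\sin^2R$ is concave and non-negative in $\lambda$, so $\cos^2r\ge(\lambda/\ell)\cos^2\rho$. Also $\sin r\le e^{\ell/m}\sin\rho$. Using $1-e^{-\lambda}\le\lambda$, we obtain
\[
J=\int_0^\ell(1-e^{-\lambda})\tan r\,d\lambda\le\frac23\,\ell^2e^{\ell/m}\tan\rho .
\]
On the other hand, $m\cos^2\rho\ge m(1-e^{-2\ell/m})\ge2\ell e^{-2\ell/m}$. So \eqref{eq-tau} gives
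\[
\frac{\tau'(\rho)}{\tau(\rho)}\ge\Big(1-\frac3m\Big)e^{-\ell/m}\sqrt{\frac{\ell}{\ell+4}}\,\tan\rho .
\]
Let $\xi=(1-4/m)\ell$. Since $\varepsilon\ge\ell e^{\ell/2}$, these two estimates yield
\[
\frac{J\,\tau(\rho)}{\varepsilon\,\tau'(\rho)}\le\frac{2\sqrt{\ell(\ell+4)e^{-\xi}}}{3(1-3/m)}\le\frac{2\sqrt{\xi(\xi+4)e^{-\xi}}}{3(1-7/m)} .
\]
Now $2e^\xi-\xi(\xi+4)\ge2-2\xi+\xi^3/3\ge2-\frac43\sqrt2>0$. Hence the last quotient is at most $2\sqrt2/(3\cdot0.993)<19/20$.
\end{proof}

\section{Brock inequality in the sphere}\label{sec-4}

In this section $m\ge1000$ and $\Omega\subset\Sn$ is a convex domain. Once a pole $p$ is chosen, $r$ is the distance from $p$ and all balls are centered at $p$.

\subsection{The center of mass of the boundary}

Weighted inequalities of the following kind were obtained by Kwong and Wei \cite{KW23} with the inverse mean curvature flow. We need a version with remainder terms, and prove it directly.

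\begin{lem}\label{lem-Z}
For every pole $p$ of $\Omega$,
\begin{equation}\label{eq-Zfine}
\la Z,p\ra\le P-\int_0^\rho|\partial(\Omega\cup B_a)|\sin a\,da-\int_{\Omega\setminus B_\rho}h(r)(\cos\rho-\cos r)\,dv .
\end{equation}
Consequently,
\begin{equation}\label{eq-Z}
|Z|\le P\cos\rho .
\end{equation}
\end{lem}

\begin{proof}
By Fubini's theorem, $P-\la Z,p\ra=\int_0^{\pi/2}|\partial\Omega\setminus B_a|\sin a\,da$. For $a<\rho$ we use
\[
|\partial\Omega\setminus B_a|\ge|\partial(\Omega\cup B_a)|-|\partial B_a\setminus\Omega| .
\]
For almost every $a>\rho$, the divergence theorem for $\partial_r$ on $\Omega\setminus B_a$ gives
\[
|\partial\Omega\setminus B_a|\ge|\partial B_a\cap\Omega|+\int_{\Omega\setminus B_a}h(r)\,dv .
\]
Multiply by $\sin a$ and integrate. The terms involving $\partial B_a$ add up to $\int_\Omega\sin r\,dv-\int_{B_\rho}\sin r\,dv$, which is non-negative by \eqref{eq-mass}. This proves \eqref{eq-Zfine}.

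By \eqref{eq-crofton}, $|\partial(\Omega\cup B_a)|\ge P$. If $Z\neq0$, taking $p=Z/|Z|$ gives \eqref{eq-Z}.
\end{proof}

\subsection{A trial map built on inner parallel sets}

Let $d$ be the distance from $\partial\Omega$ in $\Omega$, let $t_0=\max d$, and set $\Omega_t=\{d>t\}$ for $0\le t<t_0$. The set $\Omega_t$ is the interior of an intersection of balls of radius $\pi/2-t$, so it is a convex domain. We write $\rho_t$, $R_t$, $P(t)$, $E(t)$, $Y(t)$, $Z(t)$ and $\cA_p(t)$ for its data.

The function $P(t)$ is non-increasing by \eqref{eq-crofton}. By the coarea formula, $\rho_t$ and $Y(t)$ are locally Lipschitz, and almost everywhere $S(\rho_t)\rho_t'=-P(t)$ and $Y'(t)=-Z(t)$. Thus \eqref{eq-Z} gives
\begin{equation}\label{eq-Amono}
\cA_p'(t)=\la Z(t),p\ra-P(t)\cos\rho_t\le0 .
\end{equation}

\begin{lem}\label{lem-parallel}
For almost every $t\in(0,t_0)$,
\[
-P'(t)\ge h(R_t)P(t)+m\big(V(R_t)-V(\rho_t)\big)=:M(t).
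\]
\end{lem}

\begin{proof}
Let $0<\delta<\pi/2$. Passing from a smooth strictly convex domain $U$ to its $\delta$-neighborhood adds the volume
\[
\int_{\partial U}\int_0^\delta\det(\cos a\,I+\sin a\,W)\,da\,d\mu\ge\int_{\partial U}\int_0^\delta\big(\cos^ma+H\cos^{m-1}a\sin a\big)\,da\,d\mu .
\]
We estimate the right-hand side by \eqref{eq-AF1} and let $U$ exhaust $\Omega_t$. For $\delta<t$, the $\delta$-neighborhood of $\Omega_t$ lies in $\Omega_{t-\delta}$. Hence
\[
\int_0^\delta P(t-a)\,da=|\Omega_{t-\delta}|-|\Omega_t|\ge\delta P(t)+\tfrac12\delta^2M(t)+O(\delta^3).
\]
This gives the claim at every point where $P$ is differentiable.
\end{proof}

\begin{prop}\label{prop-energy}
For every pole $p$ of $\Omega$ there is a Lipschitz map $F:\overline\Omega\to\R^{n+1}$ with $F(x)=x$ on $\partial\Omega$ and
\begin{equation}\label{eq-energy}
\int_\Omega|\nabla F|^2dv\le\tau(\rho)\left[\Big(P-\frac E{250}\Big)\sin\rho+3\cA_p\right].
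\end{equation}
\end{prop}

\begin{proof}
Define
\[
\psi(t)=\exp\Big(-\int_0^tk(\rho_a)\,da\Big),\qquad \chi(t)=\int_0^t\omega(\rho_a)\psi(a)\,da,\qquad F=\psi(d)\,x-\chi(d)\,p .
\]
Below, the functions $\tau,\tau',k,\omega,h,S$ are evaluated at $\rho_t$. We write $s=\sin\rho_t$ and $c=\cos\rho_t$, and omit the argument $t$ from the data of $\Omega_t$.

For almost every $t$, the tangential derivatives of $F$ on $\partial\Omega_t$ contribute $m\psi^2$ to $|\nabla F|^2$, and $\partial_\nu F=\psi\,(kx+\nu+\omega p)$. By \eqref{eq-minkowski},
\[
\int_{\partial\Omega_t}|\nabla F|^2d\mu=\psi^2\Big[(m+1+k^2+\omega^2)P+2k\omega\la Z,p\ra-2n\omega\la Y,p\ra\Big].
\]
We insert $\la Z,p\ra\le cP$ and $n\la Y,p\ra=s(P-E)-n\cA_p$. By \eqref{eq-ident}, this gives
\begin{equation}\label{eq-slice}
\int_{\partial\Omega_t}|\nabla F|^2d\mu\le\psi^2\big[(m+\tau^2)P+2\omega sE\big]+2n\omega\psi^2\cA_p .
\end{equation}

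To integrate the first term, let $\eta=1/250$ and $U(r)=\tau(r)\sin r$, and consider
\[
G(t)=\psi^2\,U(\rho_t)\,\big((1-\eta)P+\eta S\big)=\psi^2\,U(\rho_t)\,(P-\eta E).
\]
This is a product of non-negative non-increasing functions of $t$, so $\int_0^{t_0}(-G')\,dt\le G(0)$. Put $\varepsilon=E/S$, so that $\rho_t'=-(1+\varepsilon)$ and $(1+\varepsilon)E=\varepsilon P$. Then, with $U$ and $U'$ evaluated at $\rho_t$,
\[
-\frac{G'}{\psi^2}=\big(2kU+(1+\varepsilon)U'\big)(P-\eta E)+U\big(-(1-\eta)P'+\eta hP\big).
\]
Lemmas \ref{lem-parallel} and \ref{lem-radii} give
\[
-P'\ge hP-\varepsilon P\Big(\frac cs+\frac{19}{20}\,\frac{\tau'}{\tau}\Big).
\]
Moreover $2kU+U'+hU=m+\tau^2$ by \eqref{eq-riccati}, and $U'-Uc/s=\tau's$. Therefore
\begin{align*}
-\frac{G'}{\psi^2}&\ge(m+\tau^2)P+\frac{1-\eta}{20}\,\tau's\,\varepsilon P-2\eta k\tau sE\\
&\ge(m+\tau^2)P+\Big(\frac{1-\eta}{20}-8\eta\Big)\tau'sE\\
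&\ge(m+\tau^2)P+2\omega sE .
\end{align*}
The second line uses $\varepsilon P\ge E$ and $k\tau\le4\tau'$. The third uses $2\omega\le10\tau'/m$ and $\frac{1-\eta}{20}-8\eta=0.0178>10/m$. So the first term in \eqref{eq-slice} has integral at most $G(0)$.

For the second term we use \eqref{eq-Amono} and $m\omega\le2\tau k\le2\tau(\rho)k$. They give
\[
\int_0^{t_0}2n\omega\psi^2\cA_p\,dt\le\frac{2n}m\,\tau(\rho)\,\cA_p(0)\int_0^{t_0}2k\psi^2dt\le3\tau(\rho)\,\cA_p(0),
\]
because $2k\psi^2=-(\psi^2)'$. The coarea formula now yields \eqref{eq-energy}.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

It remains to absorb the asymmetry in \eqref{eq-energy}. We do so in two different ways, depending on how close $\rho$ is to $\pi/2$.

\begin{prop}\label{prop-small}
If $m\cos^2\rho\ge6000$, then $\Omega$ has a pole $p$ such that
\[
P-\frac{|Z|^2}{P}\ge\Big(P-\frac E{500}\Big)\sin^2\rho+6\cA_p .
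\]
\end{prop}

\begin{prop}\label{prop-large}
There are absolute constants $m_1$ and $C_1$ such that, if $m\ge m_1$ and $m\cos^2\rho<6000$, then the pole $p=Y/|Y|$ satisfies
\[
\cA_p\le\frac{C_1}{n}\,E .
\]
\end{prop}

We first deduce the theorem from these two statements.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Choose $n_0=1+\lceil\max\{m_1,\,8000,\,3000C_1\}\rceil$. Let $p$ be the pole given by Proposition \ref{prop-small} or \ref{prop-large}, and let $F$ be the map of Proposition \ref{prop-energy}. Each component of $F-Z/P$ has mean zero on $\partial\Omega$. Inserting the components in \eqref{def-steklov} and summing, we get
\begin{equation}\label{eq-rayleigh}
\sigma_1(\Omega)\,N\le\int_\Omega|\nabla F|^2dv,\qquad N:=\int_{\partial\Omega}\Big|x-\frac ZP\Big|^2d\mu=P-\frac{|Z|^2}P .
\end{equation}
By \eqref{eq-Z}, $N\ge P\sin^2\rho$. Put $\gamma=1-E/(500P)$. We claim that
\begin{equation}\label{eq-key}
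\int_\Omega|\nabla F|^2dv\le\sigma_1(B_\rho)\left[\Big(P-\frac E{250}\Big)\sin^2\rho+3\cA_p\sin\rho\right]\le\gamma\,\sigma_1(B_\rho)\,N .
\end{equation}
The first inequality is \eqref{eq-energy}. If $m\cos^2\rho\ge6000$, the second follows from Proposition \ref{prop-small}, since $\gamma(P-E/500)\ge P-E/250$ and $6\gamma\ge3$. Otherwise $\sin\rho\ge1/2$, and Proposition \ref{prop-large} gives $3\cA_p\le E\sin\rho/500$. The bracket is then at most $\gamma P\sin^2\rho\le\gamma N$.

Now \eqref{eq-rayleigh} and \eqref{eq-key} give \eqref{main-eq}. If $\sigma_1(\Omega)=\sigma_1(\Omega^*)$, then $E=0$, and $\Omega$ is a ball by the isoperimetric theorem.
\end{proof}

\subsubsection{The case $m\cos^2\rho\ge6000$}

\begin{proof}[Proof of Proposition \ref{prop-small}]
Take $p=Z/|Z|$, or $p=Y/|Y|$ if $Z=0$. Then $\la Z,p\ra=|Z|$ and $p\in\overline\Omega$. Write $c=\cos\rho$ and $L=6/c$. We estimate the two integrals in \eqref{eq-Zfine}.

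Let $a<\rho$. We have $g(\rho)\le1/(mc)\le c/2$ and $\rho+c/2\le\pi/2$. Hence
\[
V(\rho+c/2)\ge V(\rho)+g(\rho)S(\rho)=2V(\rho)\ge|\Omega\cup B_a| .
\]
On $[\rho,\rho+c/2]$ we have $dS/dV=h\ge mc/2$. So the isoperimetric inequality gives
\[
|\partial(\Omega\cup B_a)|\ge S(\rho)+\frac{mc}2\,|B_a\setminus\Omega| .
\]
We average this bound and $|\partial(\Omega\cup B_a)|\ge P$ with weights $1/500$ and $499/500$. Since $mc/1000\ge L$, integration in $a$ yields
\begin{equation}\label{eq-inner}
\int_0^\rho|\partial(\Omega\cup B_a)|\sin a\,da\ge(1-c)\Big(P-\frac E{500}\Big)+L\int_{B_\rho\setminus\Omega}(\cos r-c)\,dv .
\end{equation}

Next we claim that
\begin{equation}\label{eq-outer}
\int_{\Omega\setminus B_\rho}\big(h(r)-L\big)(c-\cos r)\,dv\ge0 .
\end{equation}
As $p\in\overline\Omega$, each geodesic from $p$ to $-p$ meets $\Omega$ in an initial segment. It is therefore enough to show that
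\[
\Phi(a)=\int_\rho^a(h-L)(c-\cos r)S\,dr\ge0\qquad\text{for }\rho\le a\le\frac\pi2 .
\]
Since $h$ decreases, $\Phi$ first increases and then decreases, so only $a=\pi/2$ has to be checked. Using $h\ge m\cos r$ and substituting $z=\sqrt m\cos r$, we get
\[
\Phi\Big(\frac\pi2\Big)\ge\int_0^{c\sqrt m}\Big(z-\frac L{\sqrt m}\Big)\Big(c-\frac z{\sqrt m}\Big)\Big(1-\frac{z^2}m\Big)^{\frac{m-1}2}dz .
\]
Here $L/\sqrt m\le1/4$, so the negative part of the integrand has integral at most $c/32$. On $[1/2,1]$ the three factors are at least $1/4$, $c/2$ and $1/2$, so this interval contributes at least $c/32$. This proves \eqref{eq-outer}.

Combining \eqref{eq-Zfine}, \eqref{eq-inner}, \eqref{eq-outer} and \eqref{eq-asym}, we obtain
\[
|Z|\le cP+(1-c)\frac E{500}-L\cA_p .
\]
By \eqref{eq-Z}, $|Z|^2/P\le c|Z|$. The proposition follows, because $c(1-c)\le\sin^2\rho$.
\end{proof}

\subsubsection{The case $m\cos^2\rho<6000$}

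Let $\Omega$ be smooth and strictly convex. We write $\overline f$, $\Var$ and $\Cov$ for the mean, variance and covariance with respect to the probability measure $d\mu/P$ on $\partial\Omega$. Put
\[
p=\frac Y{|Y|},\qquad y=\la x,p\ra,\qquad u=-\la\nu,p\ra,\qquad q=1-\overline y^{\,2}-\overline u^{\,2},\qquad \cD=\overline{H^2}-h(R)^2 .
\]
By \eqref{eq-AF1} we have $\overline H\ge h(R)$. Hence
\begin{equation}\label{eq-varH}
\Var H\le\cD,\qquad \overline H^{\,2}\le h(R)^2+\cD .
\end{equation}

\begin{lem}\label{lem-static}
We have $n\Var y+\Var u\le q\le\min\{1,\cD/m\}$.
\end{lem}

\begin{proof}
By the Gauss equation, $\partial\Omega$ has sectional curvature at least $1$. Lichnerowicz's theorem gives $m\Var f\le\overline{|\nabla f|^2}$ for functions $f$ on $\partial\Omega$. Since $|\nabla y|^2=1-y^2-u^2$, the choice $f=y$ gives the first inequality.

Let $\kappa=\overline H/m$. By \eqref{eq-AF2} and $\overline H\ge h(R)$,
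\[
\overline{|W-\kappa I|^2}=\overline{|W|^2}-\frac{\overline H^{\,2}}m\le\overline{H^2}-\frac{m-1}m\,h(R)^2-\frac{h(R)^2}m=\cD .
\]
Applying the Poincar\'e inequality to the components of $\kappa x-\nu$, we get
\begin{equation}\label{eq-poincare}
1+\kappa^2-|\kappa\overline x-\overline\nu|^2\le\frac{\cD}m .
\end{equation}
By \eqref{eq-minkowski}, $\overline\nu=-\overline u\,p$. The same identities show that the part of $m\overline x$ orthogonal to $p$ equals that of $-\overline{(H-\overline H)\nu}$, whose squared length is at most $\Var H\le\cD$. Thus
\[
|\kappa\overline x-\overline\nu|^2\le(\kappa\overline y+\overline u)^2+\frac{\kappa^2\cD}{m^2}\le(1+\kappa^2)(1-q)+\frac{\kappa^2\cD}{m}.
\]
Together with \eqref{eq-poincare}, this gives $q\le\cD/m$. The bound $q\le1$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-large}]
In this proof $C$ denotes an absolute constant which may change from line to line, and $m$ is large. Let
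\[
A=n\cA_p=\sin^n\rho-n|Y| .
\]
We must show that $A\le CE$. If $P\ge2S(\rho)$, then $A\le S(\rho)\le E$. So we assume $P<2S(\rho)$. By approximation, we may also assume that $\Omega$ is smooth and strictly convex. We let $\partial\Omega$ move by mean curvature flow (Theorem \ref{thm-MCF}). All quantities now refer to the evolving domain, and a subscript $0$ marks their initial values.

\emph{Step 1: a priori bounds.} Let $t_*$ be the time at which half of the volume remains. By \eqref{eq-ball} and Proposition \ref{prop-tau},
\[
\frac1{g(\rho_0)}=\frac{\tau(\rho_0)+m\cos\rho_0}{\sin\rho_0}\le C\sqrt m .
\]
Both $S$ and $g=V/S$ are increasing. So on $[0,t_*]$ we have $S(\rho)\ge S(\rho_0)/2$ and $g(\rho)\ge g(\rho_0)/2$. Since $P$ decreases and $h<1/g$, it follows that
\begin{equation}\label{eq-apriori}
P\le4S(\rho),\qquad h(R)\le h(\rho)\le C\sqrt m,\qquad \sin\rho\ge\tfrac12 .
\end{equation}
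Consequently,
\begin{equation}\label{eq-hh}
h(\rho)^2-h(R)^2=\frac{m^2}{\sin^2\rho}\left(1-\Big(\frac{S(\rho)}P\Big)^{2/m}\right)\le8m\log\frac P{S(\rho)}\le\frac{32mE}P .
\end{equation}
By \eqref{eq-evol} and the Cauchy--Schwarz inequality,
\[
\frac{V(\rho_0)^2}4=\Big(\int_0^{t_*}P\overline H\,dt\Big)^2\le t_*P_0\int_0^{t_*}P\,\overline{H^2}\,dt\le t_*P_0^2 .
\]
Hence $t_*\ge g(\rho_0)^2/16$, and $T:=\min\{t_*,1/m\}$ satisfies $T\ge1/(Cm)$.

\emph{Step 2: evolution of the deficit.} By \eqref{eq-evol} and \eqref{eq-hh},
\[
E'=-P\,\overline{H^2}+h(\rho)P\overline H\le-\frac P2\big(\overline{H^2}-h(\rho)^2\big)\le-\frac{P\cD}2+16mE .
\]
Since $E\ge0$, $\cD\ge0$ and $T\le1/m$, integration gives
\begin{equation}\label{eq-dissip}
\int_0^T(P\cD+mE)\,dt\le CE_0 .
\end{equation}

\emph{Step 3: evolution of the asymmetry.} We have $A=S(\rho)\sin\rho-P\overline u\ge0$, so $0\le\overline u\le\sin\rho$. Since $p$ is a pole, \eqref{eq-Z} gives $0\le\overline y\le\cos\rho$. Therefore
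\begin{equation}\label{eq-u}
0\le\sin\rho-\overline u\le2(\sin^2\rho-\overline u^{\,2})\le2q,
\end{equation}
and Lemma \ref{lem-static} yields
\begin{equation}\label{eq-coercive}
A\le P(\sin\rho-\overline u)\le\frac{2P\cD}m .
\end{equation}
By \eqref{eq-evol}, $A'=nP\big(\overline{Hy}-\overline H\cos\rho\big)$. By \eqref{eq-minkowski}, $m\overline y=\overline H\,\overline u+\Cov(H,u)$. Using also $m\cos\rho=h(\rho)\sin\rho$, we can write
\[
\frac{A'}{P}=n\Cov(H,y)+\frac nm\Big[\overline H\Cov(H,u)-\overline H^{\,2}(\sin\rho-\overline u)+\overline H\big(\overline H-h(\rho)\big)\sin\rho\Big].
\]
We bound the four terms from below. First, \eqref{eq-varH}, \eqref{eq-apriori} and Lemma \ref{lem-static} give
\[
\overline H^{\,2}q\le(Cm+\cD)\min\{1,\cD/m\}\le C\cD .
\]
Hence, by the Cauchy--Schwarz inequality, Lemma \ref{lem-static} and \eqref{eq-u},
\[
n|\Cov(H,y)|\le\sqrt{n\cD q}\le2\cD,\qquad \overline H\,|\Cov(H,u)|\le\sqrt{\cD\,\overline H^{\,2}q}\le C\cD,\qquad \overline H^{\,2}(\sin\rho-\overline u)\le C\cD .
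\]
For the last term, $\overline H\ge h(R)$ and \eqref{eq-hh} give
\[
\overline H\big(\overline H-h(\rho)\big)\ge\tfrac12\big(\overline H^{\,2}-h(\rho)^2\big)\ge-\frac{16mE}P .
\]
Altogether,
\begin{equation}\label{eq-Aprime}
A'\ge-C(P\cD+mE)\qquad\text{on }[0,T].
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq-dissip}, there is a time $t_1\in[0,T]$ at which $P\cD\le CE_0/T\le CmE_0$. Then $A(t_1)\le CE_0$ by \eqref{eq-coercive}. Integrating \eqref{eq-Aprime} over $[0,t_1]$ and using \eqref{eq-dissip} again, we obtain $A_0\le CE_0$.
\end{proof}

\subsection{Proof of Corollary \ref{main-cor}}

We use the components of $F-Z/P$ from the proof of Theorem \ref{main-thm}. Since $F=x$ on $\partial\Omega$, we have $|\nabla^{\partial\Omega}F|^2=m$ almost everywhere. By \eqref{eq-key}, the bound $N\ge P\sin^2\rho$, and \eqref{eq-ball},
\[
\lambda_{1,\beta}(\Omega)\le\frac{\int_\Omega|\nabla F|^2dv+\beta mP}{N}\le\gamma\,\sigma_1(B_\rho)+\frac{\beta m}{\sin^2\rho}=\lambda_{1,\beta}(\Omega^*)-\frac{E}{500P}\,\sigma_1(\Omega^*).
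\]
Equality in the corollary forces $E=0$, so that $\Omega$ is a geodesic ball. \qed

\end{document}
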